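\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Statement}[Lemma]{Statement}

\title{Invariant bilinear differential operators:\\ a short proof of Grozman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(V)$ denote the space of tensor fields on an $n$-dimensional manifold whose fiber $V$ is a finite-dimensional irreducible $\gl(n)$-module; any complex twist by densities is allowed. Grozman listed the bilinear differential operators $T(V_1)\times T(V_2)\to T(W)$ that commute with all vector fields.

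We give a short proof that his list is complete, for all $n$ and all orders. For $n=1$, the problem reduces to covering a triangle of lattice points by concurrent lines, and the exceptional third order operator corresponds to the three medians. For $n>1$, the first order operators are found from one commutation relation and one inequality, and the operators of higher order factor through the exterior differential.
\end{abstract}

\section*{Introduction}

\subsection*{1. Invariant operators}
A differential operator between spaces of tensor fields is \emph{invariant} if it commutes with the Lie derivative along every vector field. In particular, this holds if it commutes with all diffeomorphisms. For irreducible fibers, the exterior differential $d$ is, up to a factor, the only linear invariant operator of positive order \cite{R,Ki1}. The classical bilinear examples are the Lie derivative and the brackets of Poisson, Schouten and Nijenhuis; see \cite{Ki2,KMS}.

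Grozman announced the classification of the bilinear operators in \cite{G1}, and his proof appeared in \cite{G2}. Following Rudakov, he looks for singular vectors in a tensor product of induced modules. He finds them for $n=1$, then for $n=2$ by solving several dozen linear systems degree by degree, and then assembles the general case from projections to coordinate subspaces.

\subsection*{2. Related results}
The case $n=1$ has been revisited several times. Feigin and Fuchs \cite{FF} studied the skew-symmetric multilinear operators. Iohara and Mathieu \cite{IM} extended the bilinear classification to non-local operators on the circle. Ben Ammar and Mtawaa \cite{BM} recently reproved Grozman's theorem on the line by means of two families of recurrences. I know of no proof for $n>1$ other than Grozman's.

\subsection*{3. Methods}
We test an operator on exponentials and regard its symbol as a trilinear form in which the two arguments and the target play equal roles. The argument has three parts.

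1) For $n=1$, a symbol of degree $k$ vanishes on a triangle of lattice points with $k$ points on each side. Plane geometry then determines the symbol (\S3).

2) For $n>1$ and $k=1$, invariance allows us to move lowering operators from one argument to another. This gives lower bounds for three integers with a known sum. The bounds can be met in only a few ways, and these correspond to the brackets on the list (\S6).

3) For $n>1$ and $k>1$, the result for the line shows that the operator kills constants in one of its three arguments. Hence it factors through $d$ (\S\S5, 7).

No classification for $n=2$ is needed, and no linear systems are solved. The completeness proof uses only textbook facts on $\gl(n)$-modules and the exactness of the Koszul complex.

Several ingredients are borrowed. Dualization is due to Kirillov. Exponentials and the symmetry in three arguments are used in \cite{IM}, and the difference operator in \eqref{line} is familiar from conformal algebras, see \cite[(2.4)]{CSWX}. The use of skew-symmetry at the end of \S3 goes back to \cite{FF}. Lemma~\ref{forms}a is a version of the irreducibility theorems of Rudakov \cite{R} and Eswara Rao \cite{E}. Restriction to a coordinate line, factorization through $d$, and the highest component argument behind \eqref{top} all occur in \cite{G2}. What we need of these is proved below.

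\subsection*{4. The result}
Theorem~\ref{main} is Theorem 1.2.1 of \cite{G2}. As there, tensor fields have finite-dimensional fibers, and the dimension, the order and the complex twists are arbitrary. The statement is Grozman's; only the proof is new.

\section{The list of operators}

Let $M$ be a connected manifold of dimension $n$. We take $M$ oriented, so that complex powers of a positive volume form $\vol$ make sense. Nothing is lost, since invariant operators lift to the orientation cover. All spaces are complex.

Let $\C^n$ have the basis $e_i=dx_i$, let $E_{ij}e_j=e_i$ be the matrix units, and put $\Lambda^p=\Lambda^p\C^n$. Denote by $R(\lambda)$ the finite-dimensional irreducible $\gl(n)$-module with highest weight $\lambda=(\lambda_1,\dots,\lambda_n)$, and put $\Det^\mu=R(\mu,\dots,\mu)$. Exponents in a weight indicate repeated entries. Besides the space $\Vect$ of vector fields and the spaces $\Omega^p=\Omega^p_0$, we need
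\[
\begin{array}{ll}
\Omega^p_\mu=T(\Lambda^p\otimes\Det^\mu)&\text{(twisted forms)},\\
L^p_\mu=T((\Lambda^p)^*\otimes\Det^\mu)&\text{(twisted polyvector fields)},\\
\mathcal S^p=T(R(0^{n-1},-p))&\text{(symmetric contravariant tensors)},\\
\mathcal V^p=T(R(1^p,0^{n-1-p},-1))&\text{(traceless vector-valued $p$-forms)}.
\end{array}
\]

An operator $B:T(V_1)\times T(V_2)\to T(W)$ defines the trilinear form $\int\langle B(s_1,s_2),s_3\rangle$ on compactly supported fields, where $s_3\in T(W^*\otimes\Det)$. Permuting the three arguments and integrating by parts, we get the transpose of $B$, its two duals, and their transposes. We say that all these operators are \emph{of type} $B$. The names below are those of \cite{G2}, where the duals are also written out.

\setcounter{subsection}{-1}
\subsection{Zero order operators}
These are the operators $Z$ induced by homomorphisms $V_1\otimes V_2\to W$.

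\subsection{First order operators}
\begin{itemize}
\item $P_1(\omega,s)=Z(d\omega,s)$, where $\omega\in\Omega^p$.
\item $P_2:\Vect\times T(V)\to T(V)$ is the Lie derivative.
\item $P_3:\mathcal S^p\times\mathcal S^q\to\mathcal S^{p+q-1}$ is the Poisson bracket of functions on $T^*M$.
\item $P_4:\mathcal V^p\times\mathcal V^q\to\mathcal V^{p+q}$ is the traceless part of the Nijenhuis bracket \cite[\S8]{KMS}
\begin{align*}
[\omega\otimes D,\omega'\otimes D']={}&\omega\wedge\omega'\otimes[D,D']+\omega\wedge L_D\omega'\otimes D'-L_{D'}\omega\wedge\omega'\otimes D\\
&+(-1)^p\,(d\omega\wedge\iota_D\omega'\otimes D'+\iota_{D'}\omega\wedge d\omega'\otimes D).
\end{align*}
\item $P_6:\Omega^p_\mu\times\Omega^q_\nu\to\Omega^{p+q+1}_{\mu+\nu}$ sends $(\omega\,\vol^\mu,\omega'\vol^\nu)$ to
\[
\big((-1)^p\nu\,d\omega\wedge\omega'-\mu\,\omega\wedge d\omega'\big)\vol^{\mu+\nu}.
\]
\item $P_8:L^p_\mu\times L^q_\nu\to L^{p+q-1}_{\mu+\nu}$ sends $(\pi\,\vol^\mu,\pi'\vol^\nu)$ to $\vol^{\mu+\nu}$ times
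\[
(\mu+\nu-1)\big((\nu-1)\Div\pi\wedge\pi'+(-1)^p(\mu-1)\,\pi\wedge\Div\pi'\big)-(\mu-1)(\nu-1)\Div(\pi\wedge\pi').
\]
Here $\Div=\sum\iota_{dx_i}\partial_i$ in coordinates with $\vol=dx_1\wedge\dots\wedge dx_n$.
\end{itemize}
Grozman's $P_5$ is a sum of two operators of type $P_1$. His $P_7$, the Schouten bracket, is $P_8$ for $\mu=\nu=0$.

The invariance of $P_1,\dots,P_4$ is classical. The operators $P_6$ and $P_8$ are invariant because they do not depend on $\vol$. Indeed, replacing $\vol$ by $e^g\vol$ has the effect of adding $-\mu\,dg\wedge\omega$ to $d\omega$ and $(1-\mu)\iota_{dg}\pi$ to $\Div\pi$, for fields of twist $\mu$. In both formulas the added terms cancel.

\subsection{Operators of order $>1$}
Identify $\Omega^n$ with $\Omega^0_1$, and set
\[
\begin{array}{ll}
S_1(\omega,\omega')=Z(d\omega,d\omega'),&\omega\in\Omega^p,\ \omega'\in\Omega^q,\\
S_2(\omega,s)=P_6(d\omega,s),&\omega\in\Omega^{n-1},\ s\in\Omega^q_\nu,\\
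T_1(\omega,\omega')=P_6(d\omega,d\omega'),&\omega,\omega'\in\Omega^{n-1}.
\end{array}
\]
For $n=1$ there is also Grozman's operator
\[
T_2(f\,\vol^{-2/3},g\,\vol^{-2/3})=(2f'''g+3f''g'-3f'g''-2fg''')\,\vol^{5/3}.
\]

\begin{Theorem}[Grozman]\label{main}
Let $V_1,V_2,W$ be finite-dimensional irreducible $\gl(n)$-modules. The space of invariant bilinear differential operators $T(V_1)\times T(V_2)\to T(W)$ is spanned by operators of the types listed above.
\end{Theorem}

\section{The beginning of the proof}

In a chart, the Lie derivative along $D=\sum D_j\partial_j$ is
\[
L_Ds=\sum_jD_j\,\partial_js+\sum_{i,j}(\partial_iD_j)\,E_{ij}s.
\]
An invariant operator $B$ commutes with the $\partial_j$, so it has constant coefficients in every connected chart. Hence an invariant operator that vanishes in one chart vanishes on $M$, and it suffices to prove the theorem in one chart.

Put $V_3=W^*\otimes\Det$ and $U=V_1\otimes V_2\otimes V_3$. For a triple $\xi=(\xi_1,\xi_2,\xi_3)$ of covectors with sum zero, define the \emph{symbol} $\Phi(\xi):U\to\Det\simeq\C$ by
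\[
\Phi(\xi)(v_1\otimes v_2\otimes v_3)=\big\langle B(e^{\xi_1x}v_1,e^{\xi_2x}v_2),\,e^{\xi_3x}v_3\big\rangle.
\]
It is polynomial in $\xi$. Permuting the indices $1,2,3$ gives the symbols of the other operators of type $B$. Invariance under linear vector fields means that $\Phi$ is $\gl(n)$-equivariant. In particular, $\Phi$ is homogeneous, and its degree $k$, the order of $B$, satisfies
\begin{equation}\label{center}
k+|V_1|+|V_2|+|V_3|=n,
\end{equation}
where $|V|$ is the scalar by which the unit matrix acts on $V$. For $k=0$ we get the operators $Z$, so let $k\ge1$.

For covectors $\eta,\zeta$ and a constant vector field $u$, put $X=\eta\otimes u=\sum\eta_iu_jE_{ij}$. Then
\begin{equation}\label{exp}
L_{e^{\eta x}u}(e^{\zeta x}v)=e^{(\zeta+\eta)x}\big(\langle\zeta,u\rangle+X\big)v.
\end{equation}
Let $\eps_1,\eps_2,\eps_3$ be the standard basis of $\Z^3$, and let $X^{(i)}$ denote $X$ acting on the $i$th factor of $U$. Jets of exponentials span all jets. So, by \eqref{exp}, $B$ is invariant if and only if
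\begin{equation}\label{inv}
\sum_{i=1}^3\Phi(\xi+\eta\,\eps_i)\circ\big(\langle\xi_i,u\rangle+X^{(i)}\big)=0
\quad\text{whenever }\xi_1+\xi_2+\xi_3+\eta=0.
\end{equation}
This condition is symmetric in the three indices, so we may renumber them freely.

Suppose that $\Phi(\xi)=A_1(\xi_1)+A_2(\xi_2)$ is any equivariant symbol of degree $1$. Since $X\xi_i=\langle\xi_i,u\rangle\eta$ and $\operatorname{tr}X=-\sum\langle\xi_i,u\rangle$, equivariance reduces the left side of \eqref{inv} to
\begin{equation}\label{defect}
A_1(\eta)X^{(1)}+A_2(\eta)X^{(2)},
\end{equation}
which does not depend on $\xi$.

For example, the symbol of $P_6$ is $\pm(a_2\xi_1-a_1\xi_2)\wedge v_1\wedge v_2\wedge v_3$, where $(a_1,a_2,a_3)=(\mu,\nu,-\mu-\nu)$. As $a_2\xi_1-a_1\xi_2=a_3\xi_2-a_2\xi_3$, every operator of type $P_6$ is again a $P_6$, up to sign.

\section{Solution $(n=1)$}

For $t\in\C^3$, write $|t|=t_1+t_2+t_3$. Let $n=1$ and $V_i=\Det^{\alpha_i}$. The symbol is a homogeneous polynomial $Q$ of degree $k=1-|\alpha|$ on the plane $|t|=0$, and \eqref{inv} becomes
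\begin{equation}\label{line}
\sum_{i=1}^3(t_i+s\alpha_i)\,Q(t+s\eps_i)=0\quad\text{whenever }|t|+s=0.
\end{equation}

\begin{Lemma}\label{triangle}
Let $Q\ne0$ be a homogeneous solution of \eqref{line} of degree $k=1-|\alpha|\ge1$. Up to a factor and a permutation of the indices, one of the following holds:
\[
\begin{array}{lll}
k=1,&Q(\alpha)=0;&\\
k=2,&\alpha_1=0,&Q=t_1(\alpha_2t_1-t_2);\\
k=3,&\alpha=(0,0,-2),&Q=t_1t_2(t_1-t_2);\\
k=3,&\alpha=(-\frac23,-\frac23,-\frac23),&Q=(t_1-t_2)(t_2-t_3)(t_3-t_1).
\end{array}
\]
Moreover, if $k\ge2$ and $\alpha_i=0$, then $t_i$ divides $Q$.
\end{Lemma}

\begin{proof}
Take $s=-1$ and $t=\alpha+m$, where $m\in\Z_{\ge0}^3$ and $|m|=k$. Then \eqref{line} reads $\sum_im_iQ(\alpha+m-\eps_i)=0$. Together, these equations say that
\[
(z_1+z_2+z_3)\sum_{|m|=k-1}Q(\alpha+m)\frac{z^m}{m!}=0\quad\text{in }\C[z_1,z_2,z_3].
\]
Hence $Q$ vanishes on the triangle
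\[
\Delta(\alpha)=\{\alpha+m\mid m\in\Z^3_{\ge0},\ |m|=k-1\}.
\]
We use only this property from now on. It settles the case $k=1$, so let $k\ge2$. The sides of the triangle lie on the lines $t_i=\alpha_i$, and each side carries $k$ points of $\Delta(\alpha)$. The zero set of $Q$ consists of at most $k$ lines through the origin.

a) Suppose that no $\alpha_i$ vanishes. Then the lines $t_i=\alpha_i$ miss the origin, so a zero line meets each side at most once. Therefore there are exactly $k$ zero lines, and each contains exactly one point of $\Delta(\alpha)$ on each side. No line crosses all three sides of a triangle at interior points. So each zero line joins a vertex to a point of $\Delta(\alpha)$ interior to the opposite side.

Such interior points exist only for $k\ge3$. Distinct zero lines pass through distinct vertices, so $k\le3$. Thus $k=3$, the zero lines are the medians, and the origin is the centroid $\alpha+(\frac23,\frac23,\frac23)$. This is the last case of the lemma.

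b) Suppose that $\alpha_i=0$. The line $t_i=0$ contains a nonzero point of $\Delta(\alpha)$, so $t_i$ divides $Q$. The quotient vanishes on the rest of the triangle, which is $\Delta(\alpha+\eps_i)$. The new triple has an entry $1$, so it is not the triple found in a). Hence we can keep dividing until the degree is $1$.

Each step turns an entry $0$ into $1$, and the final triple has sum $0$. So there are at most two steps. After renumbering, the remaining linear factor vanishes at $(1,\alpha_2,\alpha_3)$ if $k=2$, and at $(1,1,-2)$ if $k=3$.
\end{proof}

For $k=1$ we obtain $P_6$ if $\alpha\ne0$, and a combination of $f'g$ and $fg'$, both of type $P_1$, if $\alpha=0$. The other three cases are $S_2$, $T_1$ and $T_2$. This proves the theorem for $n=1$.

Let us also check that $T_2$ is invariant. Consider $Q=(t_1-t_2)(t_2-t_3)(t_3-t_1)$ on all of $\C^3$. The sums $\sum Q(t+s\eps_i)$ and $\sum t_iQ(t+s\eps_i)$ are skew-symmetric in $t$, so they have no terms of degree $<3$ in $t$. They are therefore equal to $3Q$ and $(|t|+3s)Q$, and the left side of \eqref{line} is $(|t|+s)Q=0$.

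\section{The general case $(n>1)$: notation}

From now on $n>1$. Put $h=E_{nn}$, and let $\fn$ be the commutative subalgebra spanned by the $E_{nl}$ with $l<n$. For $V=R(\lambda)$, the eigenvalues of $h$ are called \emph{levels}, and $V[\alpha]$ denotes the eigenspace of level $\alpha$. We use the following standard facts.

\begin{itemize}
\item[(F1)] The levels are $\lambda_n,\lambda_n+1,\dots,\lambda_1$, and we order them in this way. Every $E_{ll}$ has these same eigenvalues. For each level $\alpha$, we have $V[\alpha+1]=\fn V[\alpha]$. The \emph{bottom} $\bar V=V[\lambda_n]$ and the \emph{top} $\hat V=V[\lambda_1]$ are irreducible $\gl(n-1)$-modules with highest weights $(\lambda_1,\dots,\lambda_{n-1})$ and $(\lambda_2,\dots,\lambda_n)$.

\item[(F2)] The kernel of the map $S(\fn)\otimes\bar V\to V$ is generated, as an $S(\fn)$-module, by its elements of degree $\lambda_{n-1}-\lambda_n+1$.

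\item[(F3)] If one of three irreducible modules is an exterior power of the standard module times a one-dimensional module, then the equivariant trilinear forms on them with values in $\Det$ form a space of dimension at most $1$.
\end{itemize}

Fact (F3) follows from Pieri's rule. Fact (F2) restates the usual presentation of $V$ \cite[\S21.4]{H}: it is the quotient of the Verma module by the submodule generated by the singular vectors $E_{l+1,l}^{\lambda_l-\lambda_{l+1}+1}v_\lambda$. The relations with $l<n-1$ give $S(\fn)\otimes\bar V$, and the last relation has the stated degree.

Let $\lambda^i$ be the highest weight of $V_i$. Denote its lowest level and its \emph{width} by
\[
a_i=\lambda^i_n,\qquad w_i=\lambda^i_1-\lambda^i_n.
\]
For $\alpha\in\C^3$, put $U[\alpha]=V_1[\alpha_1]\otimes V_2[\alpha_2]\otimes V_3[\alpha_3]$.

We will mostly work with the restriction of the symbol to collinear covectors,
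\[
\varphi(t)=\Phi(t_1e_n,t_2e_n,t_3e_n),\qquad|t|=0.
\]
By equivariance, $\varphi(t)$ commutes with $\gl(n-1)$, kills $\fn U$, and kills all weight vectors of weight other than $(1,\dots,1,1-k)$. Since $SL(n)$ is transitive on nonzero covectors, $\varphi$ determines $\Phi$ on all collinear triples. In particular, $\Phi$ vanishes for $\xi_i=0$ if and only if $\varphi$ vanishes for $t_i=0$.

\section{Operators that kill constants}

\begin{Lemma}\label{forms}
Suppose that the symbol of an invariant operator $B\ne0$ vanishes for $\xi_1=0$.

{\rm a)} We have $V_1=\Lambda^r$ with $r<n$.

{\rm b)} We have $B(\omega,s)=B'(d\omega,s)$, where $B'$ has an equivariant symbol of degree $k-1$. If $\Phi$ also vanishes for $\xi_2=0$, then $B(\omega,\omega')=B''(d\omega,d\omega')$, where $B''$ has an equivariant symbol of degree $k-2$.

{\rm c)} Each of $B'$ and $B''$ is invariant if its order is at most $1$.
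\end{Lemma}

\begin{proof}
a) Let $K_\zeta=\{v\in V_1\mid B(e^{\zeta x}v,\cdot)=0\}$, so that $K_0=V_1$. If $B(s,\cdot)=0$, then $B(L_Ds,\cdot)=0$. Hence \eqref{exp} gives
\begin{equation}\label{K}
\big(\langle\zeta,u\rangle+\eta\otimes u\big)K_\zeta\subset K_{\zeta+\eta},\qquad\text{in particular}\qquad(\eta\otimes u)V_1\subset K_\eta.
\end{equation}
The $\gl(n-1)$-module $K_{e_n}$ thus contains $\fn V_1+hV_1$. It is not all of $V_1$, since $B\ne0$. As $V_1=\bar V_1\oplus\fn V_1$ and $\bar V_1$ is irreducible, $K_{e_n}=\fn V_1$ and $a_1=0$.

Let $v\in\bar V_1$ be the highest vector and $c=\lambda^1_1$. Then $cv=E_{11}v\in K_{e_1}$. Applying \eqref{K} with $\zeta=e_1$, $\eta=e_n-e_1$ and $u=\partial_1$, we get $c(1-c)v+cE_{n1}v\in\fn V_1$. So $c$ is $0$ or $1$, and $V_1=\Lambda^r$ with $r<n$.

b) On $\Lambda^r$ we have $(\eta\otimes u)v=\eta\wedge\iota_uv$. By \eqref{K}, the functional $\Phi(\xi)$ kills $\xi_1\wedge\Lambda^{r-1}$ in the first argument, and it vanishes for $\xi_1=0$. By exactness of the Koszul complex,
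\[
\Phi(\xi)(v_1\otimes v_2\otimes v_3)=\Phi'(\xi)\big((\xi_1\wedge v_1)\otimes v_2\otimes v_3\big)
\]
for a polynomial $\Phi'$ of degree $k-1$. For the second claim, use the tensor product of the Koszul complexes in the independent variables $\xi_1$ and $\xi_2$: an element killed by both differentials lies in the tensor product of their kernels. By complete reducibility, the new symbols can be chosen equivariant.

c) For order $0$, equivariance is the same as invariance. For order $1$, formula \eqref{defect} shows that
\[
L_DB'(s_1,s_2)-B'(L_Ds_1,s_2)-B'(s_1,L_Ds_2)
\]
contains no derivatives of $s_1$ and $s_2$. This expression vanishes for exact $s_1$, because $B$ and $d$ are invariant. Exact forms take all values at a point, so it vanishes identically. For $B''$, take both arguments exact.
\end{proof}

\section{First order operators}

Let $k=1$ and $\Phi\ne0$. Consider the functionals
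\[
\sigma_1=\varphi(0,1,-1),\qquad\sigma_2=\varphi(-1,0,1),\qquad\sigma_3=\varphi(1,-1,0).
\]
In the notation of \eqref{defect}, $\sigma_1=A_2(e_n)$ and $\sigma_2=-A_1(e_n)$, so these functionals determine $\Phi$. If one of them vanishes, then $B$ is of type $P_1$ by Lemma~\ref{forms}. The vanishing of \eqref{defect} for $\eta=e_n$, together with cyclic symmetry, gives
\begin{equation}\label{basic}
\sigma_1+\sigma_2+\sigma_3=0,\qquad\sigma_iX^{(j)}=\sigma_jX^{(i)}\quad\text{for }X\in\fn\oplus\C h.
\end{equation}
For $X=h$, this says that
\begin{equation}\label{ratio}
\alpha_j\sigma_i=\alpha_i\sigma_j\quad\text{on }U[\alpha].
\end{equation}
Let $v\in U[\alpha]$, $X\in\fn$ and $j\ne i$. Applying \eqref{ratio} to $X^{(i)}v$ and then using \eqref{basic}, we get the rule for moving $X$ between arguments:
\begin{equation}\label{move}
\alpha_j\,\sigma_i(X^{(i)}v)=(\alpha_i+1)\,\sigma_i(X^{(j)}v).
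\end{equation}

Let $\supp\sigma_i$ be the set of $\alpha$ such that $\sigma_i\ne0$ on $U[\alpha]$. All such $\alpha$ have $|\alpha|=0$, so
\[
N=-(a_1+a_2+a_3)
\]
is a non-negative integer. Let $\psi_3$ be the restriction of $\sigma_3$ to $\bar V_1\otimes\bar V_2\otimes V_3[a_3+N]$, and define $\psi_1,\psi_2$ symmetrically.

\begin{Lemma}\label{support}
{\rm a)} If $\sigma_i\ne0$, then for each $j$ there is a point $\alpha\in\supp\sigma_i$ with $\alpha_j=a_j$.

{\rm b)} If $\psi_i=0$, then $\alpha_i$ is a negative integer for every $\alpha\in\supp\sigma_i$. In particular, either $\sigma_i=0$ or $a_i$ is a negative integer.

{\rm c)} If $\psi_1=\psi_2=0$, then $a_3$ is a positive integer.
\end{Lemma}

\begin{proof}
a) Take $\alpha\in\supp\sigma_i$ with the least $\alpha_j$. If $\alpha_j\ne a_j$, then $\sigma_i(X^{(j)}v)\ne0$ for some $X\in\fn$ and $v\in U[\alpha-\eps_j]$. But $\sigma_i$ kills $(X^{(1)}+X^{(2)}+X^{(3)})v$, and it kills the other two summands by minimality. This is a contradiction.

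b) Take $\alpha\in\supp\sigma_i$ with the greatest $\alpha_i$. Since $\psi_i=0$, we have $\alpha_j\ne a_j$ for some $j\ne i$. So $\sigma_i(X^{(j)}v)\ne0$ for some $X\in\fn$ and $v\in U[\alpha-\eps_j]$. By maximality $\sigma_i(X^{(i)}v)=0$, and \eqref{move} gives $\alpha_i=-1$.

c) One of $\sigma_1,\sigma_2$ is nonzero, say $\sigma_1$. Take $\alpha\in\supp\sigma_1$ with $\alpha_3=a_3$. By b), $\alpha_1$ is a negative integer. By \eqref{ratio}, either $\alpha_2=0$, or $\alpha\in\supp\sigma_2$ and $\alpha_2$ is a negative integer. Finally, $a_3=-\alpha_1-\alpha_2$.
\end{proof}

This proof uses only that $(\sigma_1,\sigma_2,\sigma_3)$ is a nonzero solution of \eqref{basic} and that $\fn$ generates each $V_i$ from its bottom. We will apply it once with $\fn$ replaced by a line.

\begin{Lemma}\label{twozeros}
If $a_1=a_2=0$, then $B$ is a sum of operators of type $P_1$.
\end{Lemma}

\begin{proof}
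Suppose that $\supp\sigma_2$ contains points with $\alpha_1>0$, and among them take one with the least $\alpha_1$. Then $\sigma_2(X^{(1)}v)\ne0$ for some $X\in\fn$ and $v\in U[\alpha-\eps_1]$. Since $\alpha_2\ge0$, the rule \eqref{move} gives
\[
(\alpha_1-1)\,\sigma_2(X^{(2)}v)=(\alpha_2+1)\,\sigma_2(X^{(1)}v)\ne0,
\]
contrary to minimality. So $\alpha_1=0$ on $\supp\sigma_2$. Hence $\sigma_2X^{(1)}=0$ for all $X\in\fn\oplus\C h$, and by \eqref{basic} also $\sigma_1X^{(2)}=0$.

Thus both terms of \eqref{defect} vanish for $\eta=e_n$, and hence for all $\eta$. The symbols $A_1(\xi_1)$ and $A_2(\xi_2)$ are therefore invariant separately, and Lemma~\ref{forms} applies to each.
\end{proof}

\begin{Lemma}[On the five brackets]\label{five}
Let $a_1a_2\ne0$ and $\psi_3\ne0$. Up to a transposition of $V_1$ and $V_2$, the three spaces are those in one of the following rows:
\[
\renewcommand{\arraystretch}{1.25}
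\begin{array}{c|c|l|l|c}
N&(w_1,w_2,w_3)&T(V_1)\times T(V_2)\to T(W)&\text{conditions}&\\ \hline
0&\text{all}\le1&\Omega^p_\mu\times\Omega^q_\nu\to\Omega^{p+q+1}_{\mu+\nu}&p+q<n;\ \mu,\nu\ne0&P_6\\
1&(1,1,1)&L^p_\mu\times L^q_\nu\to L^{p+q-1}_{\mu+\nu}&p,q\ge1;\ p+q\le n;\ \mu,\nu\ne1&P_8\\
\ge2&(1,N,N)&\Vect\times T(V)\to T(V)&&P_2\\
p+q-1&(p,q,N)&\mathcal S^p\times\mathcal S^q\to\mathcal S^{p+q-1}&p,q\ge2&P_3\\
2&(2,2,2)&\mathcal V^p\times\mathcal V^q\to\mathcal V^{p+q}&p,q\ge1;\ p+q<n&P_4
\end{array}
\]
\end{Lemma}

\begin{proof}
We use the following remark twice. Suppose that three irreducible $\gl(n-1)$-modules with non-negative integer weights admit a nonzero equivariant trilinear form with values in $\Det$. Then they are exterior powers whose degrees add up to $n-1$. Indeed, by irreducibility, every weight of each module occurs in a triple of weights with sum $(1,\dots,1)$.

If $N=0$, apply the remark to the modules $\bar V_i\otimes\Det^{-a_i}$ and the form $\psi_3$. We get $V_i=\Lambda^{p_i}\otimes\Det^{a_i}$ with $p_1+p_2+p_3=n-1$, which is the first row. From now on let $N\ge1$.

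\medskip\noindent\emph{Step 1: three integers with a known sum.}
Put $E=E_{n1}$, and let $\bar V_i(r)$ be the eigenspace of $E_{11}-E_{nn}$ in $\bar V_i$ with eigenvalue $r$. The operator $E_{1n}$ kills $\bar V_i$. By $\mathfrak{sl}(2)$-theory, the eigenvalues $r$ are non-negative integers, and $E^N$ kills $\bar V_i(r)$ for $r<N$. The greatest eigenvalue is $w_i$. Since $\bar V_i$ is generated by its highest vector, each $\bar V_i(r)$ with $r<w_i$ is spanned by the spaces $E_{l1}\bar V_i(r+1)$, where $1<l<n$.

Define a functional on $\bar V_1\otimes\bar V_2\otimes\bar V_3$ by
\[
\theta(v_1\otimes v_2\otimes v_3)=\sigma_3(v_1\otimes v_2\otimes E^Nv_3).
\]
It is nonzero, because $\psi_3\ne0$ and $E^N$ generates the irreducible $\gl(n-1)$-module $S^N(\fn)$. Let $\Sigma$ be the set of triples $m$ such that $\theta\ne0$ on $\bar V_1(m_1)\otimes\bar V_2(m_2)\otimes\bar V_3(m_3)$. The functional $\sigma_3$ is nonzero only in weight $(1,\dots,1,0)$, so every $m\in\Sigma$ satisfies
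\begin{equation}\label{sum}
m_1+m_2+m_3=2N+1,\qquad m_3\ge N,\qquad\text{and hence}\qquad m_1+m_2\le N+1.
\end{equation}
For $1<l<n$, the element $E_{l1}$ commutes with $E$, so $\theta\circ(E_{l1}^{(1)}+E_{l1}^{(2)}+E_{l1}^{(3)})=0$. Consequently,
\begin{equation}\label{top}
\text{if }m\in\Sigma\text{ and }m_i<w_i,\text{ then }m+\eps_i-\eps_j\in\Sigma\text{ for some }j\ne i.
\end{equation}
In particular, $w_i=\max_{m\in\Sigma}m_i$.

\medskip\noindent\emph{Step 2: lower bounds.}
We claim that for $m\in\Sigma$ and $i=1,2$,
\begin{equation}\label{small}
m_i<N\quad\Longrightarrow\quad a_i\in\Z_{<0},\quad\lambda^i_{n-1}\ge0,\quad m_i\ge-a_i\ge1.
\end{equation}
Let $i=1$, and consider the $r=\lambda^1_{n-1}-a_1+1$ numbers $a_1,a_1+1,\dots,\lambda^1_{n-1}$. Suppose that none of them is zero. If $r\le N$, then $r$ applications of \eqref{move} give
\[
\sigma_3(v_1\otimes v_2\otimes Y'Y''v_3)=c\,\sigma_3(Y'v_1\otimes v_2\otimes Y''v_3)
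\]
for all $v_j\in\bar V_j$, $Y'\in S^r(\fn)$ and $Y''\in S^{N-r}(\fn)$, with one and the same constant $c$. By (F2), the functional
\[
Y\otimes v_1\longmapsto\sigma_3(v_1\otimes v_2\otimes Yv_3)
\]
then vanishes on the kernel of $S^N(\fn)\otimes\bar V_1\to V_1$. This also holds if $r>N$, when the kernel is zero. But for $m_1<N$ the kernel contains $E^N\otimes\bar V_1(m_1)$, which contradicts $m\in\Sigma$.

So one of the $r$ numbers is zero. As $a_1\ne0$, this means that $a_1\in\Z_{<0}$ and $\lambda^1_{n-1}\ge0$. The eigenvalues of $E_{11}$ on $\bar V_1$ are then non-negative, so $m_1+a_1\ge0$. This proves \eqref{small}.

\medskip\noindent\emph{Step 3: the set $\Sigma$.}
Let $m\in\Sigma$. We compare \eqref{sum} with \eqref{small}.

(i) If $m_1,m_2\ge N$, then $N=1$ and $m=(1,1,1)$.

(ii) If $m_1<N\le m_2$, then $m=(1,N,N)$, $N\ge2$ and $a_1=-1$. Symmetrically, if $m_2<N\le m_1$, then $m=(N,1,N)$, $N\ge2$ and $a_2=-1$.

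(iii) Let $m_1,m_2<N$. Choose $v_i\in\bar V_i(m_i)$ with $\theta(v_1\otimes v_2\otimes v_3)\ne0$, and restrict the three functionals $\sigma_j$ to the tensor product of the spaces $\C[E]v_i$. The restrictions form a nonzero solution of \eqref{basic}, with $\C E$ in place of $\fn$. For this solution $\psi_1=\psi_2=0$, since $E^Nv_1=E^Nv_2=0$. By Lemma~\ref{support}c, $a_3$ is a positive integer. Hence
\[
N+1\ge m_1+m_2\ge-a_1-a_2=N+a_3\ge N+1.
\]
So $a_3=1$ and $m=(-a_1,-a_2,N)$. Also $m_1,m_2\ge2$, since both are less than $N$ and their sum is $N+1$.

The conditions on $N,a_1,a_2$ in (i), (ii) and (iii) exclude each other. So either $\Sigma$ is the single point $w=(w_1,w_2,w_3)$, or $\Sigma=\{(1,N,N),(N,1,N)\}$ with $N\ge2$. In the latter case $w=(N,N,N)$, and \eqref{top} for $m=(1,N,N)$ and $i=1$ forces $N=2$.

\medskip\noindent\emph{Step 4: the modules.}
In all cases $w_3=N$. So $\psi_3$ is a nonzero $\gl(n-1)$-equivariant form $\bar V_1\otimes\bar V_2\otimes\hat V_3\to\Det$.

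If $\Sigma=\{(1,1,1)\}$, then $V_i=\Lambda^{p_i}\otimes\Det^{a_i}$ with $0<p_i<n$, and $p_1+p_2+p_3=2n-1$ by \eqref{center}. This is the second row, with $p=n-p_1$, $q=n-p_2$, $\mu=a_1+1$ and $\nu=a_2+1$.

If $\Sigma=\{(1,N,N)\}$ with $N\ge2$, then $\lambda^1_1=a_1+w_1=0$, so $\lambda^1=(0^{n-1},-1)$ by \eqref{small}. Thus $\bar V_1$ is trivial, and $\hat V_3\simeq\bar V_2^*\otimes\Det$. Moreover, $\lambda^2_n+\lambda^3_1=a_2+a_3+N=1$. Hence $V_3\simeq V_2^*\otimes\Det$, which is the third row. The case $\Sigma=\{(N,1,N)\}$ is its transpose.

In case (iii), put $p=-a_1$ and $q=-a_2$. In the same way $\lambda^1=(0^{n-1},-p)$ and $\lambda^2=(0^{n-1},-q)$. Then $\hat V_3=\Det$ and $\lambda^3=(p+q,1^{n-1})$, which is the fourth row.

Finally, let $\Sigma=\{(1,2,2),(2,1,2)\}$. Then $a_1=a_2=-1$, $a_3=0$ and $w=(2,2,2)$. By \eqref{small}, $\lambda^1=(1^p,0^{n-1-p},-1)$ and $\lambda^2=(1^q,0^{n-1-q},-1)$ with $p,q\ge1$. The remark at the start of the proof applies to $\bar V_1,\bar V_2,\hat V_3$ and gives $\lambda^3=(2,1^{n-1-p-q},0^{p+q})$. This is the fifth row.
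\end{proof}

In each row, the operator in the last column is nonzero. This is clear for $P_2$ and $P_3$. For $P_4$ and $P_6$, put $\omega=dx_1\wedge\dots\wedge dx_p$ and $\omega'=x_n\,dx_{p+1}\wedge\dots\wedge dx_{p+q}$, and evaluate on $(\omega\otimes\partial_n,\omega'\otimes\partial_n)$ and on $(\omega\,\vol^\mu,\omega'\vol^\nu)$, respectively. For $P_8$, take $\pi=x_{p+1}\partial_1\wedge\dots\wedge\partial_p$ and $\pi'=\partial_{p+1}\wedge\dots\wedge\partial_{p+q}$. Each time exactly one term of the defining formula survives, and for $P_4$ this term is traceless.

\begin{Statement}\label{first}
Let $B$ be a first order invariant operator that is not a sum of operators of type $P_1$. Then $B$ is a multiple of an operator of type $P_2$, $P_3$, $P_4$, $P_6$ or $P_8$. If, moreover, some $V_i$ is an exterior power $\Lambda^r$, then $r=n$ and $B$ is a multiple of $P_6$.
\end{Statement}

\begin{proof}
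All the $\sigma_i$ are nonzero, and at most one $a_i$ vanishes by Lemma~\ref{twozeros}. Let $\mathcal H$ be the space of all invariant symbols on $V_1,V_2,V_3$. We show that, after renumbering, Lemma~\ref{five} applies and the linear map $\Phi\mapsto\psi_3$ is injective on $\mathcal H$.

1) Suppose that some $a_i$ is not a negative integer. Renumber so that $a_3\notin\Z_{<0}$ and $a_1a_2\ne0$. By Lemma~\ref{support}b, $\psi_3\ne0$, so Lemma~\ref{five} applies.

We claim that $V_3\ne\Lambda^r$ for $r<n$. This is clear unless $a_3=0$. In that case take $\alpha\in\supp\sigma_3$ with $\alpha_3=0$; by \eqref{ratio}, $\alpha=0$. So $a_1,a_2$ are negative integers, $N\ge2$, and the table gives $w_3=N\ge2$. This proves the claim. By Lemma~\ref{forms}a, every nonzero element of $\mathcal H$ has $\sigma_3\ne0$, and hence $\psi_3\ne0$ by Lemma~\ref{support}b.

2) Suppose that all the $a_i$ are negative integers. By Lemma~\ref{support}c, at most one of $\psi_1,\psi_2,\psi_3$ vanishes for any nonzero element of $\mathcal H$. Renumber so that $\psi_3\ne0$ for $B$. As $N\ge3$ and $a_3\ne1$, we are in the third row of the table, possibly after transposing $V_1$ and $V_2$. Then $w_1<N$, so $\psi_1=0$ on all of $\mathcal H$. Hence $\psi_3\ne0$ for every nonzero element of $\mathcal H$.

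In every row of the table, $V_3[a_3+N]$ is the bottom or the top of $V_3$, so it is irreducible, and $\bar V_1$ is a twisted exterior power. By (F3), $\dim\mathcal H=1$. So $\mathcal H$ is spanned by the symbol of the operator in that row.

In both cases no $V_i$ equals $\Lambda^r$ with $r<n$, since such a module has $a_i=0$. The module $\Lambda^n$ has width $0$, so it can occur only in the first row.
\end{proof}

\section{Higher order operators}

Let $k\ge2$ and $\Phi\ne0$.

\subsection*{The case $\varphi=0$}
By Lemma~\ref{forms}a, $V_i=\Lambda^{r_i}$ for all $i$, and $k+r_1+r_2+r_3=n$ by \eqref{center}. After polarization, each bihomogeneous component of $\Phi$ in $(\xi_1,\xi_2)$ gives an equivariant map $(\C^n)^{\otimes n}\to\Det$, that is, a multiple of the determinant. So neither $\xi_1$ nor $\xi_2$ can occur twice. Hence $k=2$, and $B$ is a multiple of $d\omega\wedge d\omega'$, an operator $S_1$.

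\subsection*{The case $\varphi\ne0$}
Let $v\in U[\alpha]$, and let $\zeta_1,\zeta_2,\zeta_3$ be covectors with sum zero in the span of $e_1,\dots,e_{n-1}$. The polynomial
\begin{equation}\label{slice}
Q(t)=\Phi(\zeta_1+t_1e_n,\ \zeta_2+t_2e_n,\ \zeta_3+t_3e_n)(v)
\end{equation}
is homogeneous of degree $1-|\alpha|$, by equivariance under $h$. It satisfies \eqref{line}, by \eqref{inv} with $\eta=se_n$ and $u=\partial_n$. So Lemma~\ref{triangle} applies to it. Taking $\zeta=0$, we see that $k\le3$.

\begin{Lemma}\label{bottom}
The functionals $\varphi(t)$ vanish on $U[\alpha]$ unless $\alpha=(a_1,a_2,a_3)$.
\end{Lemma}

\begin{proof}
Let $v\in U[\beta]$ with $|\beta|=-k$, and let $l<n$. By (F1), we must show that the polynomials $Q_i(t)=\varphi(t)(E_{nl}^{(i)}v)$ vanish. Their sum is zero, so it suffices to show that at most one of them is nonzero. A nonzero $Q_i$ occurs in Lemma~\ref{triangle} with $\alpha=\beta+\eps_i$.

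For $k=3$, no two of the four possible triples $\alpha$ differ by $\eps_i-\eps_j$, and we are done.

For $k=2$, write each $Q_i$ in terms of the two variables other than $t_i$. Then \eqref{inv}, with $\xi_i=t_ie_n$, $\eta=-|t|e_n$ and $u=\partial_l$, gives
\[
Q_1(t_2,t_3)+Q_2(t_1,t_3)+Q_3(t_1,t_2)=0\quad\text{for all }t\in\C^3.
\]
So $Q_3$ does not contain the monomial $t_1t_2$. By Lemma~\ref{triangle}, a nonzero $Q_3$ is proportional to
\[
t_1(\alpha_2t_1-t_2),\qquad t_2(\alpha_1t_2-t_1)\qquad\text{or}\qquad(t_1+t_2)(\alpha_2t_1-\alpha_1t_2),
\]
with $\alpha_1=0$, $\alpha_2=0$ or $\alpha_3=0$, respectively. Only the last is possible, and only for $\alpha_1=\alpha_2$. Thus $Q_3\ne0$ implies $\beta=(-\frac12,-\frac12,-1)$. The corresponding conditions for $Q_1$, $Q_2$ and $Q_3$ exclude each other.
\end{proof}

So $a=(a_1,a_2,a_3)$ is one of the triples of Lemma~\ref{triangle}. By the last assertion of that lemma, $\Phi$ vanishes for $\xi_i=0$ whenever $a_i=0$. After renumbering, three cases remain.

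\medskip
1) \emph{$k=2$ and $a_1=0$.} By Lemma~\ref{forms}, $B(\omega,s)=B'(d\omega,s)$, where $B'$ is invariant of order $1$. Suppose that $B'$ is a sum of operators of type $P_1$. A summand in which $d$ acts on the first argument contributes nothing to $B$, and the others contribute operators of type $S_1$. Otherwise, Statement~\ref{first} shows that $d\omega$ is an $n$-form and $B'$ is a multiple of $P_6$. Then $B$ is a multiple of $S_2$.

\medskip
2) \emph{$k=3$ and $a=(0,0,-2)$.} By Lemma~\ref{forms}, $B(\omega,\omega')=B''(d\omega,d\omega')$, where $B''$ is invariant of order $1$. As $V_3$ is not an exterior power, an operator of type $P_1$ in the place of $B''$ applies $d$ to its first or second argument, and so vanishes on pairs of exact forms. Hence $B''$ is not a sum of such operators. By Statement~\ref{first}, both $d\omega$ and $d\omega'$ are $n$-forms, and $B$ is a multiple of $T_1$.

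\medskip
3) \emph{$k=3$ and $a=(-\frac23,-\frac23,-\frac23)$.} Take $v\in U$ of weight $(1,\dots,1,-2)$ on which some $\varphi(t)$ is nonzero. The eigenvalue of $E_{11}-E_{nn}$ on $v$ is positive, so $v=E_{1n}v'$ for some $v'\in U$ with $hv'=-v'$. The components of $v'$ lie in spaces $U[\alpha]$ where $|\alpha|=-1$ and no $\alpha_i$ is an integer. Lemma~\ref{triangle} allows no solution of degree $2$ for such $\alpha$. So the polynomials \eqref{slice} vanish for these components, that is, $\Phi(\xi)(v')=0$ for all $\xi$. The common kernel of the $\Phi(\xi)$ is a $\gl(n)$-submodule of $U$, so it also contains $v$. This is a contradiction, and the case does not occur for $n>1$.

\medskip
Theorem~\ref{main} is proved. \qed

\end{document}
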